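\documentclass{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{A short proof of the Ohno--Nakagawa identity for cubic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ohno--Nakagawa identity compares the cubic rings of discriminant $\Delta$ with the cubic rings of discriminant $-27\Delta$ whose traces are all divisible by $3$. We give a short proof from textbook class field theory. Both sides are written as sums over the cubic ring class characters of $\QQ(\sqrt\Delta)$, and the terms are compared prime by prime. Where the character is trivial, the comparison consists of adjoining a unit element to a ring. Where it is not, the orders to be counted are all the sublattices of a given index in one lattice. The proof uses no recursion on the discriminant, no zeta functions of orders and no Galois cohomology, and it treats $2$ and $3$ like any other prime.
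\end{abstract}

\section{Introduction}

A \emph{cubic ring} is a commutative ring with $1$ that is free of rank $3$ over $\ZZ$. Following \cite{OD}, we call it \emph{$\ZZ$-mat} if all its elements have trace divisible by $3$. For a nonzero integer $\Delta$, put
\[
  h(\Delta) = \sum_{\Disc C = \Delta} \frac{1}{\lvert\Aut C\rvert},
  \qquad
  \hat h(\Delta) = \sum_{\substack{\Disc C = -27\Delta \\ C \text{ $\ZZ$-mat}}} \frac{1}{\lvert\Aut C\rvert},
\]
where $C$ runs over isomorphism classes of cubic rings. Up to normalization, these are the coefficients of the zeta functions of Shintani \cite{Shintani}, whose functional equation exchanges the series formed from $h$ with those formed from $\hat h$. On the strength of numerical tables, Ohno \cite{Ohno} conjectured that the two families of series are essentially the same. Nakagawa \cite{Nakagawa} proved the conjecture.

\begin{thm}\label{thm:main}
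For every nonzero integer $\Delta$,
\[
  \hat h(\Delta) = \begin{cases} 3h(\Delta) & \text{if } \Delta > 0, \\ h(\Delta) & \text{if } \Delta < 0. \end{cases}
\]
\end{thm}

The later proofs, like Nakagawa's, combine class field theory with a count of nonmaximal orders, and much of their length goes into that count. O'Dorney \cite{OD} reduces to cubefree conductors by recursions for $h$ and $\hat h$, the second of which needs a separate study of $\ZZ$-mat rings over $\ZZ_3$. He then applies a composition law of Bhargava \cite{B1} and checks each splitting type. Gao \cite{Gao} starts from the formula of Datskovsky and Wright \cite{DW} for the orders in a cubic algebra, and proves a relation between full and truncated $L$-series of quadratic orders. O'Dorney's second proof \cite{OD2,OD3}, which extends to all number fields, uses Poitou--Tate duality to reduce to a local theorem. In \cite{OD2} the local theorem is proved bijectively away from $3$, and by enumerating orders at $3$. (These two papers also record a proof by Marinescu, which we have not seen.)

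Our aim is to remove most of the counting. Let $K = \QQ[t]/(t^2-\Delta)$. Class field theory attaches a cubic algebra $L_\chi$ to each ring class character $\chi$ of $K$ with $\chi^3=1$, and Theorem \ref{thm:main} will follow by summing over $\chi$ the identity
\begin{equation}\label{eq:key}
  \#\{\text{orders of discriminant $\Delta$ in } L_\chi\} = \sum_{J} \chi(J).
\end{equation}
Here $J$ runs over the lattices of discriminant $\Delta$ in $K$ that are closed under multiplication; they need not contain $1$. Both sides of \eqref{eq:key} are products of local factors. If $\chi$ is trivial at $p$, then $L_\chi\otimes\QQ_p \cong \QQ_p \times K_p$, and the factors agree because an order in this algebra is just such a lattice with $1$ adjoined. Otherwise $L_\chi\otimes\QQ_p$ is a field, and each factor is a geometric progression that can be read off directly.

Several ingredients are inherited. The plan of comparing both sides with ring class groups of $K$ is Nakagawa's. Working one character at a time is done in \cite{OD} and \cite{Gao}, and our account of the factor $3$ is that of \cite{OD}. The parametrization in Section \ref{sec:hhat} goes back to Eisenstein, and in general to \cite{B1}; like Gao, we express it through invertible ideals and the trace dual. The local form of \eqref{eq:key} is in substance O'Dorney's local theorem over $\QQ_p$, and we believe that the use of reducible orders should be credited to his bijective argument in \cite{OD2}. What we add is the direct proof of \eqref{eq:key} in Section \ref{sec:finish}, valid at all primes, together with shorter derivations of the other steps. None of the results of these papers is assumed.

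\begin{examp}
Let $\Delta = 49$, so that $K = \QQ\times\QQ$. There are three lattices $J$, namely $7\ZZ\times\ZZ$, $\ZZ\times7\ZZ$ and $\{(x,y) \in \ZZ^2 : x \equiv y \bmod 7\}$. For $\chi=1$ they match the three orders of index $7$ in $\ZZ^3$. Each of the two characters of conductor $7$ takes the values $0,0,1$ on them, which accounts for the maximal order of the cyclic cubic field of discriminant $49$. The total is $3+1+1=5$, and formulas \eqref{eq:hhat} and \eqref{eq:h} below give $\hat h(49) = 5/2$ and $h(49) = 5/6$.
\end{examp}

\subsection{Outline of the proof}
After fixing notation in Section \ref{sec:basic}, we proceed in three steps.
\begin{enumerate}
  \item By writing a binary cubic form as a sum of two cubes, we express $\hat h(\Delta)$ through the right side of \eqref{eq:key} (Sections \ref{sec:forms} and \ref{sec:hhat}).
  \item By class field theory, we express $h(\Delta)$ through the left side (Section \ref{sec:CFT}).
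  \item We prove \eqref{eq:key} (Section \ref{sec:finish}).
\end{enumerate}

\section{Basic notions}
\label{sec:basic}

Fix $\Delta$ and $K = \QQ[t]/(t^2-\Delta)$, which is a quadratic field or $\QQ\times\QQ$. We write $z \mapsto \bar z$, $\tr$ and $N$ for its conjugation, trace and norm. Let $\Delta_0$ be the discriminant of the maximal order $\OO_K$, so that $\Delta = \Delta_0m^2$ with $m$ a positive rational number. Let $r$ be the unit rank of $\OO_K$, and put $w = 3$ if $K = \QQ\times\QQ$ and $w = 1$ otherwise. Since $r=1$ for a real quadratic field and $r=0$ in the other cases,
\begin{equation}\label{eq:three}
  3^r w = \begin{cases} 3 & \text{if } \Delta > 0, \\ 1 & \text{if } \Delta < 0. \end{cases}
\end{equation}

The \emph{mass} of a group action with finite stabilizers is the sum, over the orbits, of the reciprocal of the order of a stabilizer. Restricting to a subgroup of index $2$ doubles the mass, since each orbit either splits in two or has its stabilizer halved.

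Lattices always have full rank, and a subscript $p$ denotes completion at the prime $p$. Recall that a lattice in a $\QQ$-vector space is determined by its completions, and that finitely many of these can be altered at will. When $p$ is understood, $v$ is the $p$-adic valuation, $R_0$ is the maximal order of $K_p$, and $R_k = \ZZ_p + p^kR_0$.

\begin{lem}\label{lem:local}
\begin{enumerate}[$(a)$]
  \item Every lattice in $K_p$ has the form $zR_k$, with $k \ge 0$ and $z \in K_p^\times/R_k^\times$ uniquely determined.
  \item For $k \geq 1$ we have $R_k^\times = \ZZ_p^\times(1+p^kR_0)$, $R_k = R_k^\times \sqcup pR_{k-1}$, and $[R_k^\times : R_{k+1}^\times] = p$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The ideals of $R_0$ are principal, so a lattice $J$ can be scaled to satisfy $JR_0 = R_0$. Then $J$ lies in no maximal ideal of $R_0$. There are at most two maximal ideals, and no group is a union of two proper subgroups, so $J$ contains a unit. Dividing by it gives $\ZZ_p \subseteq J \subseteq R_0$, and hence $J = R_k$ for some $k$. Uniqueness holds because $R_k$ is the ring of multipliers of $zR_k$.

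(b) The set $pR_{k-1} = p\ZZ_p + p^kR_0$ contains no units, and its complement in $R_k$ is the group $\ZZ_p^\times(1+p^kR_0)$. Thus the units fill the fraction $1-1/p$ of $R_k$ for additive Haar measure. As $[R_k : R_{k+1}] = p$, the index formula follows.
\end{proof}

By (a), every lattice $J \subset K$ is a locally principal, hence invertible, ideal of its multiplier ring $\OO(J) = \{x \in K : xJ \subseteq J\}$. So it has a class $[J] \in \Pic\OO(J)$.

\begin{defn}
A lattice $J$ in $K$ or $K_p$ is \emph{multiplicative} if $JJ \subseteq J$, that is, if it is contained in its multiplier ring. We write $\mathcal J$ for the set of multiplicative lattices of discriminant $\Delta$ in $K$.
\end{defn}

The members of $\mathcal J$ lie in $\OO_K$ with index $m$, so there are finitely many.

Let $\hat K^\times$ and $\hat\QQ^\times$ be the groups of finite ideles, and let $X$ be the group of continuous characters
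\[
  \chi : \hat K^\times / K^\times\hat\QQ^\times \longrightarrow \mu_3 .
\]
Write $\chi_p$ for the restriction of $\chi$ to $K_p^\times$. We evaluate these characters on lattices by the rules
\[
  \chi_p(zR_k) = \begin{cases} \chi_p(z) & \text{if $\chi_p$ is trivial on $R_k^\times$,} \\ 0 & \text{otherwise,} \end{cases}
  \qquad\qquad
  \chi(J) = \prod_p \chi_p(J_p).
\]
For an order $\OO \subset K$, the finite group $\Pic\OO$ is $\hat K^\times/K^\times\prod_p\OO_p^\times$, and the denominator contains $\hat\QQ^\times = \QQ^\times\prod_p\ZZ_p^\times$. So the $\chi \in X$ with $\chi(J) \neq 0$ are exactly the characters $\Pic\OO(J) \to \mu_3$, and orthogonality gives
\begin{equation}\label{eq:orth}
  \sum_{\chi \in X} \chi(J) = \#\{A \in \Pic\OO(J) : A^3 = [J]\}.
\end{equation}

\section{Cubic rings and binary cubic forms}
\label{sec:forms}

We recall the classical correspondence of Levi and Delone--Faddeev (see \cite[Prop.~2.1]{GL}), which holds equally over $\ZZ_p$. If $C$ is a cubic ring, each basis of $C/\ZZ$ has exactly one lift $\alpha,\beta$ with $\alpha\beta \in \ZZ$. The associative law then says precisely that
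\begin{equation}\label{eq:table}
  \alpha\beta = -ad, \qquad \alpha^2 = -ac - b\alpha + a\beta, \qquad \beta^2 = -bd - d\alpha + c\beta
\end{equation}
for some $a,b,c,d \in \ZZ$, which may be arbitrary. For $\xi \equiv x\alpha + y\beta \bmod \ZZ$ we have
\[
  1 \wedge \xi \wedge \xi^2 = \phi(x,y)\; 1 \wedge \alpha \wedge \beta, \qquad \phi(x,y) = ax^3 + bx^2y + cxy^2 + dy^3,
\]
and $\Disc C = \Disc\phi$. Thus a ring $C$ together with a basis of $C/\ZZ$ amounts to a form $\phi$.

A change of basis $g \in \GL_2\ZZ$ replaces $\phi$ by $(\det g)^{-1}\phi\circ g = \phi\circ((\det g)g)$, and $g \mapsto (\det g)g$ is an automorphism of $\GL_2\ZZ$. Also $\tr\alpha = -b$ and $\tr\beta = c$, so $C$ is $\ZZ$-mat exactly when $a, b/3, c/3, d$ are integers. Call such forms $\ZZ$-mat too. Then $\hat h(\Delta)$ is the mass of $\GL_2\ZZ$ acting by substitution on the $\ZZ$-mat forms of discriminant $-27\Delta$.

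To describe these forms, let $T$ be the set of triples $(\delta,\alpha,\beta)$, where $\delta \in K^\times$, the pair $\alpha,\beta$ is a $\QQ$-basis of $K$, and
\begin{equation}\label{eq:T}
  N(\delta)^2 \Disc(\ZZ\alpha+\ZZ\beta)^3 = \Delta.
\end{equation}
Let $\lambda \in K^\times$ act on $T$ by $(\delta,\alpha,\beta) \mapsto (\lambda^{-3}\delta,\lambda\alpha,\lambda\beta)$, and let conjugation act entrywise. This is an action of $G = K^\times \rtimes \Aut K$. It is free, because $G$ acts faithfully on the vector space $K$.

\begin{lem}\label{lem:cubes}
The map $(\delta,\alpha,\beta) \mapsto \tr\big(\delta(\alpha x+\beta y)^3\big)$ is a bijection from $T/G$ to the set of rational binary cubic forms of discriminant $-27\Delta$.
\end{lem}
\begin{proof}
For linear forms $\ell_1,\ell_2$ over $\bar\QQ$ we have $\Disc(\ell_1^3+\ell_2^3) = -27\det(\ell_1,\ell_2)^6$. So \eqref{eq:T} says that the associated form has discriminant $-27\Delta$.

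Conversely, let $\phi$ have this discriminant. Its three roots are distinct and can be moved to those of $x^3+y^3$, so $\phi = \ell_1^3+\ell_2^3$ over $\bar\QQ$. The Hessian of $\phi$ is a nonzero multiple of $\ell_1\ell_2$, so the two summands are unique up to order. The number $\det(\ell_1,\ell_2)^3$ is a square root of $\Delta$. It depends only on the ordered pair of summands, and changes sign when they are exchanged. Hence $\Gal(\bar\QQ/\QQ)$ permutes the summands as it permutes the two homomorphisms $K \to \bar\QQ$.

Write $\ell_i^3 = \delta_i(\alpha_ix+\beta_iy)^3$, with the first nonzero entry of $(\alpha_i,\beta_i)$ equal to $1$. The two triples $(\delta_i,\alpha_i,\beta_i)$ are permuted in the same way, so they are the two images of a triple $(\delta,\alpha,\beta)$ over $K$. This triple lies in $T$ and maps to $\phi$. Finally, $\phi$ determines $\delta(\alpha x+\beta y)^3$ up to conjugation, and therefore determines the triple up to $G$.
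\end{proof}

\section{$\hat h$ and multiplicative lattices}
\label{sec:hhat}

\begin{thm}\label{thm:hhat}
We have
\begin{equation}\label{eq:hhat}
  2\hat h(\Delta) = 3^r \sum_{\chi \in X} \sum_{J \in \mathcal J} \chi(J).
\end{equation}
\end{thm}
\begin{proof}
The group $\GL_2\ZZ$ acts freely on $T$ by changing the basis $\alpha,\beta$, and this action commutes with that of $G$. Its orbits are the pairs $(\delta,I)$, with $I = \ZZ\alpha+\ZZ\beta$ a lattice, that satisfy \eqref{eq:T}. By Lemma \ref{lem:cubes}, the $\GL_2\ZZ$-orbits of rational forms of discriminant $-27\Delta$ therefore correspond to the $G$-orbits of such pairs, with isomorphic stabilizers. So $2\hat h(\Delta)$ is the mass of $K^\times$ acting on those pairs whose form is $\ZZ$-mat.

Given any $\delta \in K^\times$ and any lattice $I$, put $\OO = \OO(I)$, $D = \Disc\OO$, and
\[
  J = \sqrt D\,\delta I^3,
\]
where $\sqrt D \in K$ is taken to be a rational multiple of $t$. Then $J$ is an invertible $\OO$-ideal, so $\OO(J) = \OO$, and $J$ is unchanged when $K^\times$ acts on the pair. The norm is multiplicative on invertible ideals and $\Disc I = D\,N(I)^2$, so
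\[
  \Disc J = D^3N(\delta)^2N(I)^6 = N(\delta)^2(\Disc I)^3 .
\]
Thus \eqref{eq:T} says that $\Disc J = \Delta$.

The coefficients $a,b/3,c/3,d$ of the form are the numbers $\tr(\delta\alpha^{3-i}\beta^i)$, so the form is $\ZZ$-mat if and only if $\tr(\delta I^3) \subseteq \ZZ$. Now $\delta I^3$ is an $\OO$-module, and the dual of $\OO$ under the trace pairing is $\OO/\sqrt D$. The condition is therefore $J \subseteq \OO$, which says that $J$ is multiplicative. So the pairs to be counted are those with $J \in \mathcal J$.

Fix $J \in \mathcal J$, and let $\OO = \OO(J)$. The class of $I$ may be any cube root of $[J]$ in $\Pic\OO$. Once a representative $I$ is chosen, $\delta$ ranges over a coset of $\OO^\times$, on which the stabilizer $\OO^\times$ of $I$ acts through $\lambda \mapsto \lambda^{-3}$. Each cube root thus contributes the mass
\[
  \frac{[\OO^\times : (\OO^\times)^3]}{\lvert\OO^\times[3]\rvert} = 3^r,
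\]
since $\OO^\times$ is finitely generated of rank $r$. Now apply \eqref{eq:orth} and sum over $J$.
\end{proof}

\section{$h$ and class field theory}
\label{sec:CFT}

We use two standard facts about a number field $E$; see \cite[Ch.~VI, \S\S5--6 and Ch.~VII, \S11]{Neukirch}.
\begin{itemize}
  \item \emph{Reciprocity and existence.} The Artin map identifies the continuous characters $\chi : \hat E^\times/E^\times \to \mu_3$ with the continuous characters $\Gal(\bar\QQ/E) \to \mu_3$, compatibly with automorphisms of $E$. (Infinite places can be omitted because $3$ is odd.) A prime $\pp$ splits completely in the extension cut out by $\chi$ if and only if $\chi(E_\pp^\times) = 1$, and it ramifies if and only if it divides the conductor $\ff(\chi)$.
  \item \emph{Conductor--discriminant formula.} The Artin conductor is multiplicative in direct sums, and that of $\Ind_E^\QQ\chi$ is $\lvert\Disc E\rvert\,N\ff(\chi)$. In particular, the permutation representation $\Ind_E^\QQ 1$ has conductor $\lvert\Disc E\rvert$.
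\end{itemize}
They yield the following form of Hasse's description of cubic fields \cite{Hasse}. Let $\mathcal L$ be the set of isomorphism classes of \'etale cubic $\QQ$-algebras whose discriminant is $\Delta$ times a rational square.

\begin{prop}\label{prop:CFT}
There is a map $\chi \mapsto L_\chi$ from $X$ to $\mathcal L$ with the following properties.
\begin{enumerate}[$(a)$]
  \item Each $L \in \mathcal L$ has exactly $2w/\lvert\Aut L\rvert$ preimages.
  \item $\Disc L_\chi = \Delta_0f^2$ for a positive integer $f$, and $\chi_p$ is trivial on $R_k^\times$ if and only if $k \geq v(f)$.
  \item If $\chi_p = 1$, then $(L_\chi)_p \cong \QQ_p\times K_p$. Otherwise $(L_\chi)_p$ is a field, which is ramified if and only if $p \mid f$.
\end{enumerate}
\end{prop}
\begin{proof}
To $\chi = 1$ we assign $\QQ\times K$, the only member of $\mathcal L$ that is not a field. It has $2w$ automorphisms, and (b) and (c) hold with $f = 1$. From now on let $\chi \neq 1$.

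If $K = \QQ\times\QQ$, then $\chi(z_1,z_2) = \psi(z_1/z_2)$, where $\psi$ is an arbitrary character of order $3$ of $\hat\QQ^\times/\QQ^\times$. Let $L_\chi$ be the cyclic cubic field cut out by $\psi$. Its permutation representation is $1\oplus\psi\oplus\psi^{-1}$, so its discriminant is $f^2$, where $f$ is the conductor of $\psi$.

If $K$ is a field, a character $\chi$ of order $3$ of $\hat K^\times/K^\times$ cuts out an $S_3$-extension of $\QQ$ exactly when $\chi(\bar z) = \chi(z)^{-1}$ for all $z$. This is equivalent to $\chi \in X$, because the norms $z\bar z$ lie in $\hat\QQ^\times$ and include all its squares. Let $L_\chi$ be a cubic subfield of this extension. Its permutation representation is $1\oplus\Ind_K^\QQ\chi$, so $\lvert\Disc L_\chi\rvert = \lvert\Delta_0\rvert\,N\ff$, where $\ff = \ff(\chi)$. As $\Disc L_\chi/\Delta_0$ is a rational square, it equals $N\ff = f^2$ for a positive integer $f$. Since $\bar\ff = \ff$, we get $\ff^2 = (f^2)$, and so $\ff = (f)$.

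In both cases, each field in $\mathcal L$ has $w$ automorphisms and comes from exactly two characters $\chi^{\pm1}$, determined by its Galois closure. This proves (a). In both cases $\chi$ has conductor $f\OO_K$ and is trivial on $\ZZ_p^\times$, so (b) follows from the description of $R_k^\times$ in Lemma \ref{lem:local}(b).

For (c), view the decomposition and inertia groups at $p$ as subgroups of $S_3$. The first contains a $3$-cycle if and only if $\chi_p \neq 1$, and the second if and only if $p \mid f$. A subgroup of $S_3$ is transitive exactly when it contains a $3$-cycle. So these are the conditions for $(L_\chi)_p$ to be a field and to be totally ramified. If it is not a field, it is the product of $\QQ_p$ and a quadratic algebra, which is $K_p$ by comparison of discriminants.
\end{proof}

Every cubic ring of discriminant $\Delta$ is an order in a unique $L \in \mathcal L$, and isomorphisms between orders of $L$ extend uniquely to automorphisms of $L$. By the orbit--stabilizer theorem, each order of discriminant $\Delta$ in $L$ contributes $1/\lvert\Aut L\rvert$ to $h(\Delta)$. Hence (a) gives
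\begin{equation}\label{eq:h}
  2w\,h(\Delta) = \sum_{\chi \in X} \#\{\text{orders of discriminant $\Delta$ in } L_\chi\}.
\end{equation}

\section{Finishing the proof of Theorem \ref{thm:main}}
\label{sec:finish}

By \eqref{eq:hhat} and \eqref{eq:h}, identity \eqref{eq:key} implies $\hat h(\Delta) = 3^rw\,h(\Delta)$, which by \eqref{eq:three} is the theorem. It remains to prove \eqref{eq:key}.

Fix $\chi \in X$, and let $f$ be as in Proposition \ref{prop:CFT}. The left side of \eqref{eq:key} counts orders of index $m/f$ in the maximal order of $L_\chi$, and the right side runs over multiplicative lattices of index $m$ in $\OO_K$. All the conditions are local, so each side is a product over primes. Fix $p$, let $\mathcal A$ be the maximal order of $(L_\chi)_p$, and put $e = v(f)$ and $n = v(m) - e$. The two factors at $p$ are
\[
  S = \#\{\text{orders of index $p^n$ in } \mathcal A\},
  \qquad
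  \hat S = \sum_{\substack{J \subseteq R_0 \text{ multiplicative} \\ [R_0 : J] = p^{n+e}}} \chi_p(J),
\]
and we must show that $S = \hat S$.

A lattice $J = zR_k$ is multiplicative if and only if $z \in R_k$. Its index is then $p^{k+v(Nz)}$, and $\chi_p(J) = 0$ unless $k \geq e$. In particular $S = \hat S = 0$ when $n < 0$, so we assume $n \geq 0$.

\subsection{The case $\chi_p = 1$}
Here $e = 0$ and $\mathcal A = \ZZ_p\times R_0$. A sublattice of $\mathcal A$ containing $1$ is uniquely of the form $\ZZ_p\cdot 1 \oplus (0\times J)$ with $J$ a sublattice of $R_0$. Its index is $[R_0:J]$, and it is a ring exactly when $J$ is multiplicative. Hence $S = \hat S$.

\subsection{The case $\chi_p \neq 1$}
Now $(L_\chi)_p$ is a field. Put $q = \lfloor n/3\rfloor$. We show that $S$ and $\hat S$ both equal
\begin{equation}\label{eq:value}
  1 + p + \dots + p^q, \quad \text{with the last term omitted if $e = 0$ and $n \equiv 1 \bmod 3$.}
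\end{equation}

\paragraph{The value of $S$.}
Let $\phi$ be the cubic form of $\mathcal A$, viewed as a function on $\mathcal A/\ZZ_p$. We claim that a sublattice $C \ni 1$ of index $p^n$ is a ring if and only if $p^n \mid \phi(\xi)$ for all $\xi \in C$. If $C$ is a ring, this holds because $1\wedge\xi\wedge\xi^2 \in \Lambda^3C = p^n\Lambda^3\mathcal A$.

Conversely, choose a basis $1,\alpha,\beta$ of $\mathcal A$ such that $1,p^i\alpha,p^j\beta$ is a basis of $C$, with $i \leq j$ and $i+j=n$. With $\xi = p^i\alpha$ we have $C = \ZZ_p + \ZZ_p\xi + p^j\mathcal A$, so it is enough to show $\xi^2 \in C$. The $\alpha$-coordinate of $\xi^2$ is divisible by $p^{2i}$. Its $\beta$-coordinate is a unit times $p^{-i}\phi(\xi)$, and so is divisible by $p^j$. This proves the claim.

Write $\mathcal A = \ZZ_p[\theta]$, where the minimal polynomial $x^3+bx^2+cx+d$ of $\theta$ is irreducible mod $p$ if $e = 0$, and Eisenstein if $e > 0$. Put $\varepsilon = 0$ and $\varepsilon = 1$ in these two cases. The basis $1$, $\theta$, $\theta^2+b\theta+c$ satisfies \eqref{eq:table} with $a = 1$. In this basis $\phi = x^3+bx^2y+cxy^2+dy^3$, and therefore
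\[
  v(\phi(x,y)) = \min\{3v(x),\ 3v(y)+\varepsilon\}.
\]
So the solutions of $p^n \mid \phi(x,y)$ form a lattice,
\[
  B = p^{\lceil n/3\rceil}\ZZ_p \times p^{\lceil (n-\varepsilon)/3\rceil}\ZZ_p .
\]
By the claim, $S$ is the number of sublattices of $B$ of index $p^s$, where $s = n - \lceil n/3\rceil - \lceil (n-\varepsilon)/3\rceil$. This number is $\sum_{0 \le i \le s} p^i$. We have $s = q-1$ if $\varepsilon = 0$ and $n \equiv 1 \bmod 3$, and $s = q$ otherwise. This gives \eqref{eq:value}.

\paragraph{The value of $\hat S$.}
Put $e' = \max\{e,1\}$. For $k \geq e$, repeated use of Lemma \ref{lem:local}(b) gives
\begin{equation}\label{eq:pieces}
  R_k = \bigsqcup_{0 \le i \le k-e'} p^iR_{k-i}^\times \ \sqcup\ p^{k-e'+1}R_{e'-1}.
\end{equation}
Sort the lattices $zR_k$ by the piece that contains $z$. The piece $p^iR_{k-i}^\times$ yields $[R_{k-i}^\times : R_k^\times] = p^i$ lattices, each of index $p^{k+2i}$. On all of them $\chi_p$ takes the value $1$, since $\chi_p(p) = 1$ and $k-i \geq e$. The required index occurs when $k = n+e-2i$, so these pieces contribute to $\hat S$ a total of
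\begin{equation}\label{eq:mainterm}
  \sum_{0 \leq 3i \leq n+e-e'} p^i .
\end{equation}
Only the last piece of \eqref{eq:pieces} remains.

Suppose $e > 0$. By Proposition \ref{prop:CFT}(b) there is $u \in R_{e-1}^\times$ with $\chi_p(u) \neq 1$. Multiplication by $u$ permutes the lattices coming from the last piece and preserves their indices, so their contribution is $0$. Thus $\hat S$ equals \eqref{eq:mainterm}, which is \eqref{eq:value}.

Suppose $e = 0$. Then $\chi_p$ has order $3$ and is trivial on $\QQ_p^\times R_0^\times$, a subgroup that would have index at most $2$ if $K_p$ were a field. So $K_p = \QQ_p\times\QQ_p$ and $\chi_p(z_1,z_2) = \omega^{v(z_1)-v(z_2)}$, with $\omega$ a primitive cube root of unity. The elements of $K_p^\times$ in the last piece $p^kR_0$ fall into the cosets $(p^{k+j},p^{k+l})R_0^\times$ with $j,l \geq 0$. Each coset yields $[R_0^\times : R_k^\times] = \lvert(\ZZ/p^k\ZZ)^\times\rvert$ lattices of index $p^{3k+j+l}$. The last pieces therefore contribute
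\[
  \sum_{k=0}^{q} \lvert(\ZZ/p^k\ZZ)^\times\rvert \sum_{j+l = n-3k} \omega^{j-l}.
\]
Any three consecutive terms of the inner sum cancel, so it equals $1$, $-1$ or $0$ according as $n \equiv 0$, $1$ or $2 \bmod 3$. The weights $\lvert(\ZZ/p^k\ZZ)^\times\rvert$ add up to $p^q$. Adding \eqref{eq:mainterm}, we obtain
\[
  \hat S = \sum_{0 \leq 3i < n} p^i + \begin{cases} p^q & \text{if } n = 3q, \\ -p^q & \text{if } n = 3q+1, \\ 0 & \text{if } n = 3q+2, \end{cases}
\]
which is again \eqref{eq:value}. This proves \eqref{eq:key}, and with it Theorem \ref{thm:main}. \qed

\end{document}
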